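\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Failure of integral dualizability in characteristic $p$}
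\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the motivic stable homotopy category of an imperfect field is never rigid: there is a smooth affine curve whose motive has no dual. We deduce this from a theorem about $6$-functor formalisms in characteristic $p$. Under mild axioms, Deligne's generic base change theorem, or generic dualizability of proper direct images, can hold only if $p$ is invertible in the coefficients. We also obtain a Gauss--Bonnet congruence that obstructs dualizability for regular projective varieties of any dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General overview}

Two finiteness properties are basic in the theory of $\ell$-adic sheaves. A constructible complex is dualizable on a dense open subscheme, and its direct images commute with base change over a dense open subscheme of the base \cite{Del}.

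Over a field $K$, the motivic form of the first property is \emph{rigidity}: every compact object of the stable homotopy category $\SH(K)$ is dualizable. Riou \cite{Rio} proved this in characteristic $0$, using resolution of singularities. In characteristic $p$, rigidity is known after inverting $p$. This is due to Riou \cite[Appendix B]{LYZ} and Bondarko--D\'eglise \cite{BD} for perfect fields, and to Elmanto--Khan \cite{EK} for all fields.

These proofs invert $p$ in order to use alterations and to pass to the perfect closure. They leave open whether the statements themselves require it. Similarly, the known $p$-adic coefficient theories with the finiteness properties of $\ell$-adic sheaves are all rational, and one would like to have integral versions.

In this paper we show that inverting $p$ cannot be avoided. The obstruction appears on smooth curves, so no form of resolution of singularities can remove it.

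\subsection{Our results}

\subsubsection{The questions}

\begin{question}\label{q1}
Is $\SH(K)$ rigid for every field $K$? If not, for which coefficient rings does rigidity hold?
\end{question}

\begin{question}\label{q2}
Is there a $6$-functor formalism in characteristic $p$, with excision and Chern classes, in which $p$ is not invertible and one of the two finiteness properties above holds?
\end{question}

\begin{question}\label{q3}
Which regular projective varieties have a dualizable integral motive?
\end{question}

We answer the first two questions completely. For the third we only obtain a necessary condition.

\subsubsection{The answers}

We work with \emph{admissible} $6$-functor formalisms (Definition~\ref{def:adm}). These include $\SH$, modules over any commutative motivic ring spectrum, and every formalism with excision and a theory of first Chern classes.

Let $k$ be a field of characteristic $p$, and let $\varphi\colon \A^1_k\to\A^1_k$ be the $k$-morphism $x\mapsto x^p$. For an open subscheme $U\subset\Spec k[t]$, let
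\[
j_U\colon \A^1_U\smallsetminus\{x^p=t\}\hookrightarrow \A^1_U
\]
be the open immersion. Its source and target are smooth curves over $U$.

\begin{thm}\label{intro1}(Theorem~\ref{thm:nogo})
Let $\D$ be an admissible $6$-functor formalism over an infinite field $k$ of characteristic $p$. The following are equivalent:
\begin{enumerate}
\item $p$ acts invertibly on $\D$;
\item the unit $\one\to\varphi_*\one$ is an isomorphism;
\item $\varphi_*\one$ is dualizable over some dense open $U\subset \A^1_k$;
\item for some dense open $U\subset\A^1_k$, the formation of $j_{U,*}\one$ commutes with the base change $\varphi^{-1}(U)\to U$.
\end{enumerate}
\end{thm}

Thus the answer to Question~\ref{q2} is negative. Over a finite field, (3) or (4) still forces $p$ to be invertible after a finite extension of $k$.

For a commutative algebra $E$ in $\SH(\F_p)$, we write $\D_E(K)$ for the category of $E$-modules in $\SH(K)$.

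\begin{thm}\label{intro2}(Theorem~\ref{thm:rigid})
Let $K$ be an imperfect field of characteristic $p$, and let $a\in K\smallsetminus K^p$. The following are equivalent:
\begin{enumerate}
\item $\D_E(K)$ is rigid;
\item the motive of the smooth curve $\A^1_K\smallsetminus\{x^p=a\}$ is dualizable in $\D_E(K)$;
\item $p$ acts invertibly on $\D_E(K)$.
\end{enumerate}
In particular, $\SH(K)$ is not rigid. Neither are the categories of modules over $\mathrm{MGL}$, $\mathrm{KGL}$, $\mathrm H\Z$ or $\mathrm H\F_p$.
\end{thm}

This answers Question~\ref{q1}, and shows that the theorem of Elmanto--Khan is optimal for every imperfect field and every $E$.

Finally, a regular projective $K$-scheme $X$ is a local complete intersection over $K$. So it has a virtual tangent bundle $\mathrm T_{X/K}\in K_0(X)$, even if it is not smooth.

\begin{thm}\label{intro3}(Theorem~\ref{thm:GB})
Let $X$ be a regular projective scheme of pure dimension $n$ over a field $K$ of characteristic $p$. If the cohomological motive of $X$ is dualizable in $\D_{\mathrm H\Z}(K)$, then
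\[
\chi(X_{\overline K},\mathbf Q_\ell)\equiv \deg c_n(\mathrm T_{X/K})\pmod p.
\]
\end{thm}

\subsection{Applications}

Theorem~\ref{intro1} shows that an admissible formalism has no theory of constructible objects of the usual kind unless $p$ is invertible (Corollary~\ref{cor:constructible}). This remains true if one only asks for stability under direct images along generically \'etale finite morphisms of smooth varieties.

Over an imperfect field, the motive of a finite extension is dualizable exactly when the extension is separable (Corollary~\ref{cor:finite}). Theorem~\ref{intro3} gives regular, geometrically normal projective hypersurfaces with non-dualizable motives (Example~\ref{ex:hypersurface}).

\subsection{Comparison with earlier work}

The closest result is that of Elmanto--Khan \cite{EK}, who prove that $\SH[1/p]$ is invariant under universal homeomorphisms. For motivic formalisms, the implication (1)$\Rightarrow$(2) of Theorem~\ref{intro1} is a case of their theorem. Generic base change and K\"unneth formulas with $p$ inverted are studied by Cisinski \cite{Cis} and Jin--Yang \cite{JY}. Our results are converses to statements of this kind. The underlying phenomenon is elementary: the function $x^p-a$ becomes a $p$-th power after an inseparable extension. We do not know of a place where the consequences above are drawn from it.

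Abe--Crew \cite{AC} rule out integral $p$-adic cohomology theories that are finitely generated and satisfy finite \'etale descent. We assume no \'etale descent, so our obstruction also applies to the Nisnevich, cdh and tame topologies. It concerns coefficients in families, and does not conflict with the absolute theory over a perfect field studied by Ertl--Shiho--Sprang \cite{ESS}.

We prove nothing about rigidity over \emph{perfect} fields. There it follows from embedded resolution of singularities, as in \cite{Rio}; see \cite{PS} for recent announcements on resolution.

We use the axioms of Zavyalov \cite{Zav}, and his theorem that excision and first Chern classes imply Poincar\'e Duality. The proof of Theorem~\ref{intro3} uses Verdier's description of a trace as a self-intersection of the diagonal, in the form given by Lu--Zheng \cite{LZ}.

\subsection{Outline of the proof}

Put $I=\fib(\one\to\varphi_*\one)$.
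\begin{enumerate}
\item (Section~\ref{sec:homeo}) Excision gives $\varphi^*I=0$.
\item (Section~\ref{sec:shriek}) Poincar\'e Duality shows that $\varphi^!I$ is constant. It is essentially the fiber of multiplication by $p$.
\item (Section~\ref{sec:main}) Tensoring with a dualizable object commutes with $\varphi^!$. So $p$ is invertible on any dualizable object that is killed by $-\otimes I$.
\item (Sections~\ref{sec:fields} and~\ref{sec:GB}) We pass to fields by a limit argument. For Theorem~\ref{intro3}, we compare the coevaluation with the class of the diagonal on the smooth locus.
\end{enumerate}

\subsection{Terminology}

Throughout, $p$ is a prime and $\ell\neq p$ is another prime. The symbols $\Hom$ and $\End$ refer to homotopy categories. We say that $p$ \emph{acts invertibly} on an object if $p\cdot\id$ is an isomorphism, and on a category or a formalism if this holds for all of its objects. The \emph{cohomological motive} of a proper scheme $f\colon X\to\Spec K$ is $f_*\one$.

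\section{Admissible $6$-functor formalisms}

In this section we list our axioms and record what they say about universal homeomorphisms. We fix a field $k$ of characteristic $p$. Until Section~\ref{sec:fields}, all schemes are separated and of finite type over $k$.

\subsection{The axioms}

Let $\D$ be a $6$-functor formalism in the sense of \cite[\S2.3]{Zav}. We use only the following features. The categories $\D(X)$ are stable and closed symmetric monoidal, and $\D(\varnothing)=0$. The functors $f_!$ satisfy base change and the projection formula. For an open immersion $j$ we have $j^!=j^*$. For a proper morphism $f$ we have $f_!=f_*$, and the natural base change and projection maps for $f_*$ are isomorphisms.

\begin{notation}
We write $\pi\colon\A^1\to\Spec k$ and $\bar\pi\colon\PP^1\to\Spec k$ for the structure maps, and $i$ for the inclusion of the origin. The morphism $\varphi$ extends to $\bar\varphi\colon\PP^1\to\PP^1$. We put
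\[
Q=\fib\bigl(\bar\varphi^*\colon\bar\pi_*\one\to\bar\pi_*\one\bigr)\in\D(k),
\]
and we denote by $Q_X$ its pullback to a scheme $X$.
\end{notation}

\begin{defn}\label{def:adm}
The formalism $\D$ is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(E)] For a closed immersion $e$ with open complement $j$, the triangle $j_!j^*\to\id\to e_*e^*$ is exact. By adjunction, so is $e_*e^!\to\id\to j_*j^*$.
\item[(H)] The unit $\one\to\pi_*\one$ is an isomorphism.
\item[(P)] For smooth $f$, the object $\omega_f=f^!\one$ is invertible and commutes with base change, and $f^!\simeq\omega_f\otimes f^*$.
\item[(F)] We have $Q\simeq L\otimes\fib(d)$ for an invertible $L\in\D(k)$ and some $d\in\End(\one_k)$ such that $d-p$ is nilpotent.
\end{enumerate}
\end{defn}

\begin{rmk}\label{rmk:Q}
Axiom (F) says that $\bar\varphi$ has degree $p$. It implies that, for $M\in\D(X)$, we have $M\otimes Q_X=0$ if and only if $p$ acts invertibly on $M$.
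\end{rmk}

\begin{prop}\label{prop:examples}
The following formalisms are admissible:
\begin{enumerate}
\item any $\D$ that satisfies (E) and has a theory of first Chern classes in the sense of \cite[\S5.2]{Zav};
\item the formalism of modules over a commutative algebra in $\SH(k)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A theory of first Chern classes provides an invertible object $\one\langle1\rangle$ and additive, functorial classes $c_1(\mathcal L)\colon\one\to\one\langle1\rangle$ such that
\[
(1,c_1(\mathcal O(1)))\colon\one\oplus\one\langle-1\rangle\to\bar\pi_*\one
\]
is an isomorphism. Zavyalov shows in \cite[\S5.6]{Zav} that such a theory, together with (E), implies (H) and (P). Since $\bar\varphi^*\mathcal O(1)=\mathcal O(p)$, the map $\bar\varphi^*$ is $\mathrm{diag}(1,p)$. This gives (F) with $d=p$.

(2) Properties (E), (H) and (P) are localization, homotopy invariance and relative purity \cite{Ayo,CD19}. The object $\bar\pi_*\one$ is dual to the motive of $\PP^1$, which is the sum of $\one$ and an invertible object. The pointed map $\bar\varphi$ is defined over $\F_p$. So it acts on the second summand by an endomorphism $d$ of the unit of $\SH(\F_p)$. By Morel's theorem \cite{Mor}, this endomorphism ring is $\mathrm{GW}(\F_p)$. The rank of $d$ is $p$, as one sees on $\CH^1(\PP^1)$. The rank zero ideal of $\mathrm{GW}(\F_p)$ has square zero, so (F) holds.
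\end{proof}

For the rest of this section and the next one, $\D$ is admissible.

\begin{lemma}\label{lem:dualizable}
Let $g\colon X\to Y$ be a morphism, and let $M,N\in\D(Y)$ with $M$ dualizable. Then $g^!(M\otimes N)\simeq g^*M\otimes g^!N$.
\end{lemma}

\begin{proof}
For $L\in\D(X)$, the projection formula gives natural isomorphisms
\begin{align*}
\Hom(L,g^!(M\otimes N))&\simeq\Hom(g_!L\otimes M^\vee,N)\\
&\simeq\Hom(g_!(L\otimes g^*M^\vee),N)\simeq\Hom(L,g^*M\otimes g^!N).\qedhere
\end{align*}
\end{proof}

\subsection{Universal homeomorphisms}\label{sec:homeo}

\begin{notation}
For a finite universal homeomorphism $g\colon S'\to S$, we put
\[
I_g=\fib(\one_S\to g_*\one_{S'}).
\]
By proper base change, the formation of $I_g$ commutes with pullback. By the projection formula, $M\otimes I_g\simeq\fib(M\to g_*g^*M)$ for every $M\in\D(S)$.
\end{notation}

\begin{lemma}\label{lem:homeo}
Let $g\colon S'\to S$ be a finite universal homeomorphism. Then
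\begin{enumerate}
\item the functor $g_*$ is fully faithful, so $g^*g_*\simeq\id\simeq g^!g_*$;
\item $g^*I_g=0$;
\item an object $M\in\D(S)$ lies in the essential image of $g_*$ if and only if $M\otimes I_g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal $\Delta\colon S'\to S'\times_SS'$ is a surjective closed immersion, so (E) gives $\id\simeq\Delta_*\Delta^*$. Let $p_1,p_2$ be the projections. By base change,
\[
g^*g_*\simeq p_{2,*}p_1^*\simeq p_{2,*}\Delta_*\Delta^*p_1^*\simeq\id.
\]
If the comonad of an adjunction is isomorphic to the identity as a functor, then the counit is an isomorphism \cite[Lemma A1.1.1]{Joh}. Hence $g_*$ is fully faithful. Since $g_*=g_!$ has right adjoint $g^!$, this proves (1).

By the triangle identity, $g^*$ sends the unit $\one\to g_*\one$ to an isomorphism. This is (2).

For (3), we have $g_*M'\otimes I_g\simeq g_*(M'\otimes g^*I_g)=0$. Conversely, if $M\otimes I_g=0$, then $M\simeq g_*g^*M$.
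\end{proof}

\section{The Frobenius obstruction}

We have seen that $\varphi^*$ kills $I_\varphi$. In this section we compute $\varphi^!I_\varphi$ and deduce Theorem~\ref{intro1}.

\subsection{The exceptional pullback}\label{sec:shriek}

We start with the costalk at the origin.

\begin{lemma}\label{lem:costalk}
We have $i^!I_\varphi\simeq Q$.
\end{lemma}

\begin{proof}
Since $\bar\pi\bar\varphi=\bar\pi$, we have $\bar\pi_*I_{\bar\varphi}=Q$. The complement of the origin in $\PP^1$ is an affine line, and $\bar\varphi$ restricts to $\varphi$ on it. So (E) gives an exact triangle
\[
i^!I_\varphi\to Q\to\pi_*I_\varphi.
\]
The last term is the fiber of $\varphi^*\colon\pi_*\one\to\pi_*\one$. This map commutes with the unit $\one\to\pi_*\one$, so it is an isomorphism by (H).
\end{proof}

\begin{prop}\label{prop:constant}
There is an invertible object $\omega_0\in\D(k)$ such that
\[
\varphi^!I_\varphi\simeq\pi^*(Q\otimes\omega_0).
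\]
\end{prop}

\begin{proof}
Put $\omega=\pi^!\one$ and $\omega_0=i^*\omega$. Both are invertible by (P).

\emph{Step 1. We have $\omega\simeq\pi^*\omega_0$.} The projection $p_2\colon\A^2\to\A^1$ is a base change of $\pi$ in two ways: through the projection $p_1$, and through the addition map $m$. So (P) gives $p_1^*\omega\simeq p_2^!\one\simeq m^*\omega$. Now restrict to $\{0\}\times\A^1$.

\emph{Step 2. We have $\varphi^!\one\simeq\one$ and $i^!\one\simeq\omega_0^{-1}$.} Since $\pi\varphi=\pi$, we have $\varphi^!\omega\simeq\omega$. Step 1 gives $\varphi^*\omega\simeq\omega$ as well. By Lemma~\ref{lem:dualizable},
\[
\omega\simeq\varphi^!\omega\simeq\varphi^*\omega\otimes\varphi^!\one\simeq\omega\otimes\varphi^!\one,
\]
and we cancel $\omega$. In the same way, $\one\simeq i^!\omega\simeq\omega_0\otimes i^!\one$.

\emph{Step 3. The object $\varphi^!I_\varphi$ is constant.} By Step 2 and Lemma~\ref{lem:homeo}(1), both terms of the map $\varphi^!\one\to\varphi^!\varphi_*\one$ are isomorphic to $\one$. So $\varphi^!I_\varphi$ is the fiber of an endomorphism of $\one_{\A^1}$. By (H), pullback is a bijection $\End(\one_k)\to\End(\one_{\A^1})$. Therefore $\varphi^!I_\varphi\simeq\pi^*C$, where $C$ is the fiber of an endomorphism of $\one_k$. In particular, $C$ is dualizable.

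\emph{Step 4. We identify $C$.} Since $\varphi i=i$, Lemmas~\ref{lem:costalk} and~\ref{lem:dualizable} give
\[
Q\simeq i^!I_\varphi\simeq i^!\varphi^!I_\varphi\simeq i^!\pi^*C\simeq C\otimes i^!\one\simeq C\otimes\omega_0^{-1}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:smooth}
Let $a\colon S\to\A^1$ be a smooth morphism, and let $g\colon S'\to S$ be the base change of $\varphi$ along $a$. Then $g^!I_g$ is the tensor product of $Q_{S'}$ with an invertible object.
\end{cor}

\begin{proof}
Let $a'\colon S'\to\A^1$ be the base change of $a$. We have $I_g\simeq a^*I_\varphi$ and $g^!a^!\simeq a'^!\varphi^!$. So (P) and Lemma~\ref{lem:dualizable} give
\[
g^*\omega_a\otimes g^!I_g\simeq g^!a^!I_\varphi\simeq a'^!\varphi^!I_\varphi\simeq\omega_{a'}\otimes a'^*\varphi^!I_\varphi.
\]
We conclude by Proposition~\ref{prop:constant}.
\end{proof}

\subsection{Generic dualizability and generic base change}\label{sec:main}

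The next statement is the source of all our results on rigidity.

\begin{thm}\label{thm:key}
Let $a\colon S\to\A^1$ be smooth, and let $g\colon S'\to S$ be the base change of $\varphi$. Let $M'\in\D(S')$. If $g_*M'$ is dualizable in $\D(S)$, then $p$ acts invertibly on $M'$, and hence on $g_*M'$.
\end{thm}

\begin{proof}
Put $M=g_*M'$. Lemma~\ref{lem:homeo} gives $g^*M\simeq M'$ and $M\otimes I_g=0$. By Lemma~\ref{lem:dualizable},
\[
0=g^!(M\otimes I_g)\simeq M'\otimes g^!I_g.
\]
So $M'\otimes Q_{S'}=0$ by Corollary~\ref{cor:smooth}. Now apply Remark~\ref{rmk:Q}.
\end{proof}

\begin{thm}\label{thm:nogo}
Consider conditions (1)--(4) of Theorem~\ref{intro1}, over an arbitrary field $k$ of characteristic $p$. Then (1) implies (2), and (2) implies (3) and (4). If (3) or (4) holds for $U$, then $p$ acts invertibly on $\D(\varphi^{-1}(U))$. In particular, the four conditions are equivalent when $k$ is infinite.
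\end{thm}

\begin{proof}
\emph{Step 1. (1) implies (2).} If $p$ acts invertibly, then $Q=0$. So $\varphi^!I_\varphi=0$ by Proposition~\ref{prop:constant}, and thus $\Hom(\varphi_*\one,I_\varphi[1])=0$. The triangle defining $I_\varphi$ therefore splits, and $I_\varphi$ is the image of an idempotent $\varepsilon\in\End(\one_{\A^1})$. We have $i^*I_\varphi\simeq i^*\varphi^*I_\varphi=0$, so $i^*\varepsilon=0$. By (H), $\varepsilon=\pi^*i^*\varepsilon=0$.

\emph{Step 2. We reformulate (4).} Fix $U$, and put $U'=\varphi^{-1}(U)$ and $j=j_U$. Let $g\colon U'\to U$ and $G\colon\A^1_{U'}\to\A^1_U$ be the base changes of $\varphi$. Let $j'$ be the base change of $j$ along $G$. Condition (4) says that $\beta\colon G^*j_*\one\to j'_*\one$ is an isomorphism. Since $G_*$ is fully faithful, this holds if and only if $G_*\beta$ is an isomorphism. By the definition of $\beta$, the composite
\[
j_*\one\to G_*G^*j_*\one\xrightarrow{G_*\beta}G_*j'_*\one\simeq j_*j^*G_*\one
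\]
is obtained by applying $j_*j^*$ to the unit $\one\to G_*\one$. We compare the fiber of the first arrow with the fiber of the composite. It follows that (4) holds for $U$ if and only if the induced map
\begin{equation}\label{eq:bc}
j_*\one\otimes I_G\to j_*j^*I_G
\end{equation}
is an isomorphism.

\emph{Step 3. (2) implies (3) and (4).} The first implication is clear. If $I_\varphi=0$, then $I_G=0$, so both sides of \eqref{eq:bc} vanish.

\emph{Step 4. Each of (3) and (4) makes $p$ invertible over $U'$.} For (3), apply Theorem~\ref{thm:key} with $S=U$ and $M'=\one$.

Assume (4). Let $q\colon\A^1_U\to U$ be the projection. The complement of $j$ is a closed immersion $e\colon U'\to\A^1_U$ with $qe=g$. Since $I_G\simeq q^*I_g$, we have $e^*I_G\simeq g^*I_g=0$. Applying $e^*$ to \eqref{eq:bc}, we get $e^*j_*j^*I_G=0$. The exact triangle
\[
e^!I_G\to e^*I_G\to e^*j_*j^*I_G
\]
now shows that $e^!I_G=0$. Hence
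\[
g^!I_g\simeq e^!(\omega_q\otimes I_G)\simeq e^*\omega_q\otimes e^!I_G=0.
\]
By Corollary~\ref{cor:smooth}, $Q_{U'}=0$. So $p$ acts invertibly on $\D(U')$.

Finally, if $k$ is infinite, then $U'$ has a rational point. So $p$ is invertible in $\End(\one_k)$, which gives (1).
\end{proof}

\begin{cor}\label{cor:constructible}
Let $k$ be infinite. Suppose that there are classes of objects $\D^c(X)\subset\D(X)$, for $X$ smooth over $k$, such that
\begin{enumerate}
\item they contain $\one$ and are stable under pullback;
\item they are stable under direct image along finite, generically \'etale morphisms;
\item every object of $\D^c(\A^1)$ is dualizable over a dense open subscheme.
\end{enumerate}
Then $p$ acts invertibly on $\D$.
\end{cor}

\begin{proof}
The morphism $f\colon\A^2\to\A^2$ given by $(x,y)\mapsto(x^p-xy,\,y)$ is finite, and it is \'etale where $y\neq0$. Its base change to the line $y=0$ is $\varphi$. So $\varphi_*\one$ is a pullback of $f_*\one$, and it lies in $\D^c(\A^1)$. Now Theorem~\ref{thm:nogo} applies.
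\end{proof}

\begin{rmk}
The axioms cannot simply be dropped. \'Etale $\F_p$-sheaves satisfy (E) and have $\varphi_*\one\simeq\one$, but they fail (H) and (P). For quasi-coherent sheaves, $\varphi_*\mathcal O$ is a vector bundle, but (E) fails.
\end{rmk}

\section{Motives over imperfect fields}\label{sec:fields}

In this section we prove Theorem~\ref{intro2}. We fix a commutative algebra $E$ in $\SH(\F_p)$. For an $\F_p$-scheme $X$, let $\D_E(X)$ be the category of modules in $\SH(X)$ over the pullback of $E$.

We use two standard facts; see \cite[\S4.3]{CD19} and \cite[Appendix C]{Hoy}. First, for a noetherian $X$ of finite dimension, $\D_E(X)$ is compactly generated by the Tate twists of the motives $h_\sharp\one$, where $h$ is smooth of finite type. Second, let a field $K$ be a filtered colimit of finitely generated $\F_p$-algebras $R_\alpha$. Then the category of compact objects of $\D_E(K)$ is the colimit of the categories of compact objects of the $\D_E(R_\alpha)$.

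\subsection{Passage to the limit}

We fix an imperfect field $K$ of characteristic $p$ and an element $a\in K\smallsetminus K^p$. We put $K'=K(a^{1/p})$.

For a noetherian $\F_p[a]$-algebra $R$ of finite dimension, consider the structure maps
\[
g\colon\Spec R[x]/(x^p-a)\to\Spec R,\qquad q\colon\A^1_R\to\Spec R,
\]
\[
h\colon\A^1_R\smallsetminus\{x^p=a\}\to\Spec R.
\]
Excision gives a triangle $h_!\one\to q_!\one\to g_*\one$. The maps $h$ and $q$ are smooth of relative dimension $1$ with trivial tangent bundles. So relative purity and homotopy invariance turn this triangle into
\begin{equation}\label{eq:gysin}
h_\sharp\one\to\one\to g_*\one(1)[2].
\end{equation}
In particular, $g_*\one$ and $I_g$ are compact.

\begin{prop}\label{prop:field}
Let $M\in\D_E(K)$ be a dualizable object that is a direct image from $\Spec K'$. Then $p$ acts invertibly on $M$.
\end{prop}

\begin{proof}
Elements algebraic over $\F_p$ are $p$-th powers, so $a$ is transcendental. It is a $p$-basis of $\F_p(a)$ and is not a $p$-th power in $K$. Hence $K/\F_p(a)$ is separable, and $K$ is a filtered union of smooth $\F_p[a]$-algebras $R_\alpha$.

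The unit of $\D_E(K)$ is compact, so $M$ and its dual are compact. The duality consists of two maps and two identities. It therefore descends to some $R_\alpha$, and we obtain a dualizable object $M_\alpha$ that pulls back to $M$.

By Lemma~\ref{lem:homeo}(3), applied over $K$, the compact object $M_\alpha\otimes I_g$ vanishes over $K$. After enlarging $\alpha$, we may assume that it vanishes. By the same lemma, $M_\alpha$ then lies in the image of $g_*$. The formalism $\D_E$ is admissible over $\F_p$ by Proposition~\ref{prop:examples}. So Theorem~\ref{thm:key} shows that $p$ acts invertibly on $M_\alpha$, and hence on $M$.
\end{proof}

\subsection{Failure of rigidity}

\begin{thm}\label{thm:rigid}
The three conditions of Theorem~\ref{intro2} are equivalent.
\end{thm}

\begin{proof}
Condition (1) implies (2) because $h_\sharp\one$ is compact.

Assume (2). By \eqref{eq:gysin}, $g_*\one$ is dualizable. By Proposition~\ref{prop:field}, $p$ acts invertibly on $g_*\one$, and hence on $g^*g_*\one\simeq\one_{K'}$. The map $y\mapsto y^p$ is a homomorphism of $\F_p$-algebras $K'\to K$. Since $E$ is defined over $\F_p$, it induces a symmetric monoidal functor $\D_E(K')\to\D_E(K)$. So $p$ acts invertibly on $\one_K$, which gives (3).

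Assume (3). Elmanto and Khan prove that every compact object of $\SH(K)[1/p]$ is dualizable \cite[\S3.2]{EK}. The free module functor $\SH(K)\to\D_E(K)$ factors through $\SH(K)[1/p]$. So the compact generators of $\D_E(K)$ are dualizable. Dualizable objects form a thick subcategory, and (1) follows.
\end{proof}

For $E=\one$, $\mathrm{MGL}$, $\mathrm{KGL}$, $\mathrm H\Z$ or $\mathrm H\F_p$, the ring $\End(\one_K)$ maps to $\F_p$. So (3) fails, which proves the last assertion of Theorem~\ref{intro2}.

\begin{cor}\label{cor:finite}
Let $L/F$ be a finite extension of fields of characteristic $p$. The cohomological motive of $\Spec L$ is dualizable in $\SH(F)$ if and only if $L/F$ is separable.
\end{cor}

\begin{proof}
If $L/F$ is separable, then $\Spec L$ is smooth and proper over $F$, so its motive is dualizable. Suppose that $L/F$ is not separable, and let $K$ be a separable closure of $F$. Then $L\otimes_FK$ has a factor $L_1$ that is a non-trivial purely inseparable extension of $K$. This factor contains $K(a^{1/p})$ for some $a\in K\smallsetminus K^p$.

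If the motive of $L$ were dualizable, then so would be that of $L_1$ over $K$. By Proposition~\ref{prop:field}, $p$ would be invertible in $\End(\one_{L_1})$. This is impossible, since that ring maps to $\Z$.
\end{proof}

\section{Regular projective varieties}\label{sec:GB}

In this section we prove Theorem~\ref{intro3} and give examples. We fix a field $K$ of characteristic $p$. We work with $\D=\D_{\mathrm H\Z}$, where $\mathrm H\Z$ is the motivic cohomology spectrum \cite{Spi}.

We use two facts about this formalism. First, it represents higher Chow groups. In particular, for a quasi-projective $f\colon X\to\Spec K$ we have $\Hom(\one,f^!\one)=\CH_0(X)$, compatibly with proper pushforward and with restriction to open subschemes. Second, $\ell$-adic realization is a symmetric monoidal functor on compact objects, and it sends $f_*\one$ to $\mathrm R\Gamma(X_{\overline K},\mathbf Q_\ell)$ for proper $f$; see \cite{CD15}.

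\subsection{The Gauss--Bonnet congruence}

\begin{prop}\label{prop:cycle}
Let $f\colon X\to\Spec K$ be projective of pure dimension $n$, and let $U\subset X$ be the smooth locus. Suppose that $f_*\one$ is dualizable. Then there is a class $z\in\CH_0(X)$ such that
\[
\deg z=\chi(X_{\overline K},\mathbf Q_\ell)\qquad\text{and}\qquad z|_U=c_n(\mathrm T_{U/K})\cap[U].
\]
\end{prop}

\begin{proof}
Put $M=f_*\one$ and $\omega=f^!\one$, so that $M^\vee=f_*\omega$. Let $p_1,p_2\colon X\times_KX\to X$ be the projections, and let $\Delta$ be the diagonal. Base change and the projection formula give
\[
M^\vee\otimes M\simeq(f\times f)_*\,p_1^*\omega,\qquad
\underline{\Hom}(M,M)\simeq f_*f^!f_*\one\simeq(f\times f)_*\,p_2^!\one.
\]
Under these identifications, we have the usual description of the Verdier pairing. It is formal and needs no finiteness hypothesis; see \cite[\S2]{LZ}.
\begin{enumerate}
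\item The canonical map $M^\vee\otimes M\to\underline{\Hom}(M,M)$ is induced by the exchange map $\gamma\colon p_1^*f^!\one\to p_2^!\one$.
\item The identity of $M$ is the class $[\Delta]\colon\one\to\Delta_*\one\simeq\Delta_!\Delta^!p_2^!\one\to p_2^!\one$.
\item The evaluation $M^\vee\otimes M\to\one$ is restriction along $\Delta$, followed by the counit $f_*\omega\to\one$.
\end{enumerate}

Since $M$ is dualizable, the canonical map in (1) is an isomorphism. So there is a class $c\colon\one\to p_1^*\omega$ with $\gamma\circ c=[\Delta]$, namely the coevaluation. We put
\[
z=\Delta^*c\in\Hom(\one,\omega)=\CH_0(X).
\]
By (3), $\deg z$ is the trace of $\id_M$ in $\End(\one_K)=\Z$. Symmetric monoidal functors preserve traces, so $\deg z=\chi(X_{\overline K},\mathbf Q_\ell)$.

Over $U\times U$, the map $\gamma$ is an isomorphism by (P). So $c$ restricts to the cycle class of the diagonal in $\CH^n(U\times U)$. The self-intersection formula then gives $z|_U=c_n(\mathrm T_{U/K})\cap[U]$.
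\end{proof}

\begin{thm}\label{thm:GB}
Let $f\colon X\to\Spec K$ be projective, with $X$ regular of pure dimension $n$. If $f_*\one$ is dualizable, then
\[
\chi(X_{\overline K},\mathbf Q_\ell)\equiv\deg c_n(\mathrm T_{X/K})\pmod p.
\]
\end{thm}

\begin{proof}
Let $z$ be as in Proposition~\ref{prop:cycle}. The class $z-c_n(\mathrm T_{X/K})\cap[X]$ vanishes on $U$. By the localization sequence for Chow groups, it is represented by a zero-cycle on $X\smallsetminus U$.

A regular $K$-scheme of finite type is smooth at every point whose residue field is separable over $K$ \cite[Tag 00TV]{Stacks}. So each closed point of $X\smallsetminus U$ has an inseparable residue field, and its degree is divisible by $p$.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:hypersurface}
Let $k$ be algebraically closed of characteristic $p$, and put $K=k(a)$. Let $n\geq2$ be an integer with $p\nmid n+1$. For a form $P\in k[x_0,\dots,x_n]$ of degree $p$, the vanishing of $dP$ at a given point of $\PP^n$ imposes $n$ independent linear conditions on $P$. So we can choose $P$ with finitely many critical points. We also choose a linear form $\lambda$ that vanishes at none of them. Consider
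\[
X=\{w^p=P+a\lambda^p\}\subset\PP^{n+1}_K.
\]

The scheme $X$ is smooth away from the finitely many points lying over critical points of $P$. At those points, the derivative of the equation with respect to $a$ is non-zero. So $X$ is regular. It is geometrically normal, since $X_{\overline K}$ is a hypersurface of dimension at least $2$ with isolated singularities.

The projection $X\to\PP^n_K$ is a universal homeomorphism, so $\chi(X_{\overline K},\mathbf Q_\ell)=n+1$. On the other hand, $\mathrm T_{X/K}$ is the restriction of a class on $\PP^{n+1}$, and $X$ has degree $p$. So $p$ divides $\deg c_n(\mathrm T_{X/K})$. By Theorem~\ref{thm:GB}, the cohomological motive of $X$ is not dualizable in $\D_{\mathrm H\Z}(K)$. Hence it is not dualizable in $\SH(K)$ either.
\end{example}

\begin{rmk}
The congruence can hold for non-smooth $X$: take $p\mid n+1$ and $p$ odd in Example~\ref{ex:hypersurface}. We do not know whether a regular projective scheme with dualizable integral motive must be smooth in every dimension.
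\end{rmk}

\end{document}
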